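\documentclass[a4paper,oneside]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eqdef}{\doteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\hQ}{\widehat{\mathcal{Q}}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\kme}{\mu_{\mathbb{P}}}
\newcommand{\ekme}{\widehat{\mu}_{\mathbb{P}}}
\newcommand{\nrm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
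\newcommand{\hs}{\mathsf{HS}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\wt}{\widetilde}

\title{Spectrum-Aware Estimation of\\ Kernel Mean Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Empirical Bernstein bounds for the kernel mean embedding (KME) adapt to the variance of the data, but they overshoot the true quantile of the estimation error by a factor that does not vanish with the sample size. We remove this factor. For every bounded kernel, distribution, sample size $n$ and level $\delta\le 1/2$, a quantile computed from the spectrum of the Gram matrix, increased by an absolute multiple of $D\log(1/\delta)/n$, is a valid confidence radius. Here $D$ is the diameter of the feature map. This radius exceeds the exact, unknown quantile of the error by $O(D\log(1/\delta)/n)$, and we show that no valid radius has a smaller order of excess. The proof rests on a Gaussian approximation for quantiles of norms in Hilbert space that requires no condition on the covariance.
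\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} kernel mean embedding, maximum mean discrepancy, empirical Bernstein, Gaussian approximation, bootstrap}

\tableofcontents

\section{Introduction}

A confidence bound for a mean should hold at every sample size, and it should be no wider than the actual fluctuations of the estimator. Concentration inequalities meet the first requirement and the central limit theorem meets the second. For a bounded real variable with variance $\sigma^2$, both can be met together \citep{RW00,AM22,M26}: there are intervals of guaranteed coverage $1-\delta$ whose half-width is
\begin{equation}\label{eq:scalar}
(1+o(1))\,z_{1-\delta/2}\,\sigma/\sqrt n,
\end{equation}
where $z_{1-\delta/2}$ is the normal quantile. We ask for the counterpart of \eqref{eq:scalar} when a distribution is estimated in maximum mean discrepancy, and for the exact order of the price of guaranteed coverage.

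\subsection{Notation and Background}
Let $\calX$ be a separable topological space and $k$ a continuous, bounded, positive definite kernel on $\calX$, with reproducing kernel Hilbert space $\calH_k$. For $X_1,\dots,X_n$ iid with law $\bbP$, the KME and its estimator are
\[
\kme\eqdef\E\,k(X_1,\cdot),\qquad \ekme\eqdef\frac1n\sum_{i=1}^n k(X_i,\cdot).
\]
We write
\[
v\eqdef\E\nrm{k(X_1,\cdot)-\kme}^2,\qquad D\eqdef\sup_{x,x'\in\calX}\nrm{k(x,\cdot)-k(x',\cdot)}.
\]
For a translation invariant kernel $k(x,x')=\psi(x'-x)$, we have $D^2=2\Delta\psi$ with $\Delta\psi\eqdef\sup\psi-\inf\psi$.

The upper $\delta$-quantile of a real random variable is $q_\delta(\xi)\eqdef\inf\{t:\Pr(\xi>t)\le\delta\}$. Our benchmark is the \emph{oracle radius}
\[
\calQ_\delta(\bbP)\eqdef q_\delta\big(\nrm{\ekme-\kme}\big),
\]
the smallest deterministic bound available to someone who knows $\bbP$. A function $\mathcal R$ of the sample is a \emph{valid radius} if $\Pr(\nrm{\ekme-\kme}>\mathcal R)\le\delta$ for every $\bbP$.

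Hilbert spaces are real and separable. We write $G_\Sigma$ for a centered Gaussian vector with covariance $\Sigma$, and $\nrm{\xi}_p\eqdef(\E\nrm{\xi}^p)^{1/p}$. The letters $c,C$ and the symbols $\lesssim,\asymp$ stand for positive absolute constants.

\subsection{Related Work}
\citet[Theorem~3.1]{WA} proved that, for a characteristic translation invariant kernel,
\begin{equation}\label{eq:WA}
\sqrt{\frac{2\widehat v\log(4/\delta)}{n}}+\frac{16}{3}\sqrt{\Delta\psi}\,\frac{\log(4/\delta)}{n}
\end{equation}
is a valid radius, where $\widehat v$ is the unbiased estimator of $v$. For other kernels, their leading term also involves the oscillation of $k(x,x)$. \citet{MR24} obtained the leading term $\sqrt{2v\log(2/\delta)/n}$ for all bounded vectors, around a weighted mean. Bounds that separate the trace of the covariance from its operator norm follow from the inequality of \citet{B02}; see \citet{BF21} and \citet{MS26} for data-driven versions. These bounds control deviations through exponential moments and do not recover the oracle radius at a fixed $\delta$.

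Calibration by the spectrum of the Gram matrix goes back to \citet{G09}, with an asymptotic guarantee. Resampled quantiles with a finite-sample guarantee were obtained for symmetric data by \citet{ABR10} and \citet{Z26}. \citet{RM26} construct valid sets with the chi-square limit in finite dimension.

Gaussian approximation over balls is usually measured in Kolmogorov distance. Rates then involve further features of the law, such as the spectrum of the covariance; see \citet{ZSU91}, \citet{N26} and \citet{Zh26}. The same holds for the Gaussian comparison of \citet{GNSU19} and the moderate deviation bounds of \citet{FLS21}. We need a bound that is uniform over all $\bbP$, and we obtain one by comparing quantiles.

\subsection{Main Contributions}
Our main result (Theorem~\ref{thm:main}) is that, for a quantile $\hQ_\delta$ computed from the Gram matrix and an absolute constant $C_\star$, the radius
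\[
\hB_\delta\eqdef\hQ_\delta+C_\star D\,\frac{\log(1/\delta)}{n}
\]
is valid and satisfies
\[
\E\,\big|\hB_\delta-\calQ_\delta(\bbP)\big|\lesssim D\,\frac{\log(1/\delta)}{n}.
\]
This holds for all $n$, all $\delta\le1/2$, all $\bbP$ and all bounded kernels. The leading term of \eqref{eq:WA} is thus replaced by the oracle radius, while the second term keeps its order and acquires no factor $\log n$. For every kernel, this order of excess is minimax optimal (Theorem~\ref{thm:lower}).

The main technical step is Theorem~\ref{thm:clt}: the quantiles of the norm of a sum of iid vectors bounded by $b$ are within $O(b\log(1/\delta))$ of their Gaussian counterparts, whatever the covariance.

We have not evaluated $C_\star$, and our proof would give a very large value. Proposition~\ref{prop:explicit} provides a valid and asymptotically exact radius with numerical constants, at the cost of a slower remainder.

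\subsection{Outline}
Section~\ref{sec:oracle} states the Gaussian approximation. Section~\ref{sec:empirical} gives the empirical bound and its optimality, and Section~\ref{sec:applications} gives applications. Proofs are in Section~\ref{sec:proofs} and Appendix~\ref{app:proofs}. The published results they use are listed in Appendix~\ref{app:tools}.

\section{Spectrum-Aware Convergence Rates}\label{sec:oracle}

\begin{theorem}[Gaussian approximation of quantiles]\label{thm:clt}
Let $Z_1,\dots,Z_n$ be iid centered vectors in a Hilbert space with $\nrm{Z_i}\le b$. Let $S=\sum_iZ_i$ and let $\Sigma$ be the covariance of $S$. For every $\delta\in(0,1/2]$,
\[
\big|q_\delta(\nrm S)-q_\delta(\nrm{G_\Sigma})\big|\le C\,b\log(1/\delta).
\]
\end{theorem}

With $Z_i=k(X_i,\cdot)-\kme$ and $b=D$, this determines $\calQ_\delta(\bbP)$ from the covariance of $k(X_1,\cdot)$, up to $O(D\log(1/\delta)/n)$.

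\begin{remark}
The order of the error cannot be improved. Let $u=\log(1/\delta)$, take centered Bernoulli variables with parameter $u/n$, and let $n\to\infty$ and then $u\to\infty$. The two quantiles are equivalent to $(e-1)u$ and $\sqrt2\,u$.

There is also no analogue in Kolmogorov distance. If $Z_i$ is uniform on $\{\pm e_1,\dots,\pm e_d\}$ and $d\gg n^2$, then $\nrm S^2=n$ with probability close to one, whereas $\nrm{G_\Sigma}$ has no atom.
\end{remark}

To estimate the Gaussian quantile, we need to know how it depends on the covariance. Put $r_\delta(\Sigma)\eqdef q_\delta(\nrm{G_\Sigma}^2)$.

\begin{lemma}[Stability of the Gaussian quantile]\label{lem:stab}
Let $A$ and $A+B$ be positive semidefinite trace class operators. For $\delta\in(0,1/2]$,
\[
|r_\delta(A+B)-r_\delta(A)|\lesssim|\Tr B|+\sqrt{\log(1/\delta)}\,\nrm B_\hs+\log(1/\delta)\,\nrm B_\op .
\]
\end{lemma}

\section{Convergence Rates with Empirical Spectrum}\label{sec:empirical}

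Let $\mathbf K=(k(X_i,X_j))_{i,j\le n}$ and $\mathbf J=I-\frac1n\one\one^\top$. Let $\widehat\lambda_1\ge\dots\ge\widehat\lambda_n$ be the eigenvalues of $\mathbf{JKJ}$, so that $\sum_j\widehat\lambda_j=(n-1)\widehat v$. With the data fixed and $g_j$ iid standard normal, define
\[
\hQ_\delta\eqdef\frac1n\,q_\delta\Big(\Big(\sum_{j=1}^n\widehat\lambda_jg_j^2\Big)^{1/2}\Big).
\]

\begin{theorem}[Confidence ball with empirical spectrum]\label{thm:main}
There are absolute constants $C_\star$ and $C$ such that the following holds for every bounded kernel, every $\bbP$, every $n\ge1$ and every $\delta\in(0,1/2]$. Let $\hB_\delta\eqdef\hQ_\delta+C_\star D\log(1/\delta)/n$.
\begin{enumerate}[$(i)$]
\item With probability at least $1-\delta$, $\ \nrm{\ekme-\kme}\le\hB_\delta$.
\item For every $\eta\in(0,1)$, with probability at least $1-\eta$,
\[
\big|\hB_\delta-\calQ_\delta(\bbP)\big|\le CD\,\frac{\log(1/(\delta\eta))}{n}.
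\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison of leading terms]
With $u=\log(1/\delta)$, the inequality of \citet{LM00} gives the closed form
\[
n^2\hQ_\delta^2\le\sum_j\widehat\lambda_j+2\Big(u\sum_j\widehat\lambda_j^2\Big)^{1/2}+2u\widehat\lambda_1 .
\]
For $\delta\le0.2$, we also have $\hQ_\delta\le z_{1-\delta/2}\sqrt{\widehat v/n}$ by \citet{SB03}. At $\delta=0.05$, the coefficient of $\sqrt{v/n}$ in the leading term is $2.96$ in \eqref{eq:WA} and $2.72$ in \citet{MR24}. Ours is at most $1.96$, and it tends to $1$ as the effective rank of the covariance grows. The oscillation of $k(x,x)$, whose necessity \citet[Appendix~A]{WA} left open, does not appear.
\end{remark}

\begin{remark}[Bootstrap]
Apply Theorem~\ref{thm:clt} to the empirical distribution. It shows that Efron's bootstrap quantile of $\nrm{\ekme-\kme}$ is always within $CD\log(1/\delta)/n$ of $\hQ_\delta$. Hence Theorem~\ref{thm:main} also holds for that quantile, with larger constants.
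\end{remark}

\subsection{Optimality}
Let $\mathcal R$ be valid and $\delta'>\delta$. The error is at least $\calQ_{\delta'}(\bbP)$ with probability at least $\delta'$, so $\Pr(\mathcal R\ge\calQ_{\delta'}(\bbP))\ge\delta'-\delta$. A valid radius therefore cannot concentrate below the oracle radius, and what remains is to determine the excess.

\begin{theorem}[Minimax excess radius]\label{thm:lower}
For every bounded kernel, $n\ge1$ and $\delta\in(0,1/2]$,
\[
\frac D2\min\Big\{1,\frac{\log(1/\delta)}n\Big\}\le\inf_{\mathcal R\text{ valid}}\ \sup_{\bbP}\ \E\big(\mathcal R-\calQ_\delta(\bbP)\big)_+\le CD\min\Big\{1,\frac{\log(1/\delta)}n\Big\}.
\]
The upper bound is attained by $\min\{D,\hB_\delta\}$.
\end{theorem}

\subsection{Computability of the Radius}
The quantity $n^2\hQ_\delta^2$ is a quantile of a weighted sum of chi-square variables. It requires $O(n^2)$ kernel evaluations, like $\widehat v$, and one eigendecomposition. The following variant contains no unspecified constant.

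\begin{proposition}\label{prop:explicit}
For every bounded kernel, $n\ge1$ and $0<3\eta<\delta\le1/2$, the radius
\[
\hQ_{\delta-3\eta}+\frac{4D}{\eta\,n^{2/3}}
\]
is valid.
\end{proposition}

Fix $\delta$, assume $v>0$, and take $\eta=\delta n^{-1/12}/4$. By Theorems~\ref{thm:clt} and~\ref{thm:main}$(ii)$, the ratio of this radius to $\calQ_\delta(\bbP)$ tends to one in probability. The remainder is crude, and the gain over \eqref{eq:WA} appears only for very large $n$. A version of Theorem~\ref{thm:main} with a small explicit constant remains open.

\section{Applications}\label{sec:applications}

\subsection{Hypothesis Testing}
Consider a model $\{\bbP_\theta:\theta\in\Theta\}$, and reject it when $\inf_\theta\nrm{\ekme-\mu_{\bbP_\theta}}>\hB_\delta$. This is the test of \citet{WA} with the new radius, and it has level $\delta$ for every $n$. For a simple null hypothesis with $v>0$, its rejection probability under the null tends to $\delta$, by Theorem~\ref{thm:main}$(ii)$ and the central limit theorem.

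\subsection{Difference of Two Means}
Given iid pairs $(X_i,X_i')$ with marginals $\bbP$ and $\bbP'$, consider the kernel on $\calX^2$ with feature map $k(x,\cdot)-k(x',\cdot)$. Its diameter is at most $2D$. Theorem~\ref{thm:main} for this kernel bounds the error in estimating $\kme-\mu_{\bbP'}$ by its own oracle quantile, up to $O(D\log(1/\delta)/n)$. No union bound over the two samples is needed.

\section{Proofs}\label{sec:proofs}

Throughout, $u\eqdef\log(1/\delta)$ and $L\eqdef\log(4/\delta)$, so that $2<L\le3u$. To a covariance $\Sigma\ne0$ and a bound $b>0$ we attach
\begin{gather*}
T\eqdef\Tr\Sigma,\qquad\Lambda\eqdef\nrm\Sigma_\hs,\qquad\lambda\eqdef\nrm\Sigma_\op,\qquad\Gamma(x)\eqdef\ip x{\Sigma x},\\
s\eqdef\Lambda/\sqrt L+\lambda,\qquad\rho\eqdef(T+\lambda L+b^2L^2)^{1/2},\qquad\eps\eqdef b\rho,\qquad\gamma\eqdef\eps/s .
\end{gather*}
Here $s$ is the scale on which the tail of $\nrm{G_\Sigma}^2$ changes by a constant factor near level $\delta$, and $\eps$ is the effect of one summand on the squared norm. From $\Lambda^2\le\lambda T$ we get
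\begin{equation}\label{eq:elem}
\Lambda^2+\lambda^2L\le Ls^2\le2\lambda\rho^2,\qquad Ls\le2\rho^2,\qquad b^2L\le\min\{\eps,2\gamma^2s\}.
\end{equation}
We will also use that, for $x,y,\beta\ge0$,
\begin{equation}\label{eq:sqrt}
|x^2-y^2|\lesssim\beta(y+\beta)\quad\Longrightarrow\quad|x-y|\lesssim\beta .
\end{equation}
The cases $\Sigma=0$ and $D=0$ of the theorems are trivial and are left aside.

\subsection{Preliminary Estimates}
Call a random vector \emph{$b$-admissible} if it is the sum of finitely many iid centered vectors of norm at most $b$ and of an independent centered Gaussian vector. The next lemma is standard and is proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:mom}
If $W$ is $b$-admissible with covariance $\Sigma$, then for $p\ge2$,
\begin{align}
\nrm W_p&\lesssim\sqrt T+\sqrt{\lambda p}+bp,\label{eq:M1}\\
\big\lVert\nrm W^2-T\big\rVert_p&\lesssim\Lambda\sqrt p+\lambda p+bp\sqrt T+b^2p^2.\label{eq:M2}
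\end{align}
\end{lemma}

Linear images of admissible vectors are admissible, so \eqref{eq:M1} also applies to $\ip xW$ and $\Sigma^{1/2}W$. In particular, if $\gamma\le1$ and $W$ is $b$-admissible with covariance at most $\Sigma$, then for $K\ge1$,
\begin{equation}\label{eq:M3}
\nrm W_{KL}\lesssim K\rho,\qquad\nrm{\Gamma(W)}_{KL}\lesssim K^2Ls^2 .
\end{equation}

In the next two lemmas the space is finite dimensional. Let $Q\eqdef\nrm{G_\Sigma}^2$ have tail function $\overline F$ and density $f$, and define $r(\ell)$ by $\overline F(r(\ell))=e^{-\ell}$.

\begin{lemma}\label{lem:gauss}
For $\ell\ge1/4$,
\[
r'(\ell)\asymp\Lambda/\sqrt\ell+\lambda,\qquad|r(\ell)-T|\lesssim\Lambda\sqrt\ell+\lambda\ell,\qquad r(\ell)\asymp T+\lambda\ell .
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the normal distribution function and define $R$ by $\Pr(Q\le R(y))=\Phi(y)$. By (T4), $\sqrt R$ is convex, hence so is $R$. By (T3),
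\[
|R(y)-T|\lesssim\Lambda(1+|y|)+\lambda y^2\qquad(y\ge-2).
\]
Let $y\ge-1$. The chord over $[y,y+1+|y|]$ gives $R'(y)\lesssim\Lambda+\lambda y_+$. Since $\nrm{Q-t}_2\ge\Lambda$ for all $t$, (T5) gives $R'(y)\ge R(-1)-R(-2)\gtrsim\Lambda$.

Write $Q=\lambda g^2+Q'$ with $g$ standard normal and independent of $Q'$. By Chebyshev's inequality, $Q'\ge T-C\Lambda$ with probability at least $1/2$. So $R(y)\ge T-C\Lambda+\lambda y^2$ for $y\ge0$, and the chord over $[0,y]$ gives $R'(y)\ge\lambda y-C\Lambda$ for $y\ge1$. Altogether $R'(y)\asymp\Lambda+\lambda y_+$.

The variable $\ell=-\log(1-\Phi(y))$ satisfies $\sqrt\ell\asymp d\ell/dy\asymp1+y_+$ for $y\ge-1$, a range that covers $\ell\ge1/4$. This proves the first two claims and the upper bound in the third. Finally, $r(\ell)\gtrsim T$ by (T5), and $r(\ell)\gtrsim\lambda\ell$ because $Q\ge\lambda g^2$.
\end{proof}

The following lemma shows that $\Gamma$ is unlikely to be small when the norm is large. It replaces the usual assumptions on eigenvalues.

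\begin{lemma}\label{lem:nondeg}
There is an absolute $c_0>0$ with the following property. Let $0\le\theta\le c_0/2$, and let $W$ be $b$-admissible with covariance $\alpha\Sigma$, where $\alpha\le1-\theta$. For $\kappa>0$ and $p\ge2$, with probability at least $1-e^{-p}$,
\[
\nrm W^2+\theta T\le r(1/4)+\Gamma(W)/\kappa+C\big(\kappa p+bp\sqrt T+b^2p^2\big).
\]
\end{lemma}

\begin{proof}
Let $A=(I-\Sigma/\kappa)_+$, $T_1=\Tr(A\Sigma)$ and $T_2=T-T_1$. In terms of the eigenvalues of $\Sigma$, $T_2=\sum_j\lambda_j\min\{1,\lambda_j/\kappa\}$. Hence $\nrm{A\Sigma}_\op\le\kappa$ and $\nrm{A\Sigma}_\hs^2\le\kappa T_2$. Apply \eqref{eq:M2} to $A^{1/2}W$. With probability at least $1-e^{-p}$,
\[
\nrm W^2+\theta T-\frac{\Gamma(W)}\kappa\le\ip W{AW}+\theta T\le T_1+\theta T_2+C\big(\sqrt{\kappa T_2p}+\kappa p+bp\sqrt T+b^2p^2\big).
\]
Now let $G=G_\Sigma$. By Chebyshev's inequality and (T5), each of the events
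\[
\ip G{AG}\ge T_1-C\sqrt{\kappa T_2},\qquad\ip G{(I-A)G}\ge c_0T_2
\]
has probability at least $9/10$, for suitable $C$ and $c_0$. As $1/5<1-e^{-1/4}$, it follows that $r(1/4)\ge T_1-C\sqrt{\kappa T_2}+c_0T_2$. Conclude with $C\sqrt{\kappa T_2p}\le c_0T_2/2+C'\kappa p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}
Under projection on an increasing sequence of finite dimensional subspaces with dense union, the norms increase to their limits, and so do their quantiles. We may thus work in finite dimension. The same limit shows that, in any dimension,
\begin{equation}\label{eq:rho}
r\eqdef r_\delta(\Sigma)\asymp T+\lambda L,\qquad\rho\asymp\sqrt r+bL .
\end{equation}
By \eqref{eq:sqrt}, it suffices to prove
\begin{equation}\label{eq:goal}
\big|q_\delta(\nrm S^2)-r\big|\lesssim L\eps .
\end{equation}

We interpolate between $S$ and $G_\Sigma$, first with test functions that are smooth at scale $s$. We then reach scale $\eps$ by a Fourier argument localized near $r$. Conditioning on all but a block of summands to make a characteristic function decay is a classical device; see \citet{vZ84} and \citet{BGZ97}. Steps 1--4 assume $\gamma\le1$.

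\paragraph{Step 1: the Gaussian tail near $r$.}
Let $J\eqdef[r(u/2),r(2u)]$. We have $f/\overline F=1/r'(\ell)$ at the point $r(\ell)$. By Lemma~\ref{lem:gauss}, $r'(\ell)\asymp s$ on $[u/2,2u]$ and $r'(\ell)\gtrsim s$ on $[1/4,2u]$. There are therefore absolute constants $c_1>0$ and $C_0\ge1$ such that
\begin{gather}
J_0\eqdef[r-c_1s,r+c_1s]\subset J,\qquad f\asymp\delta/s\ \text{ on }J_0,\qquad r(u/2)-r(1/4)\gtrsim Ls,\label{eq:J}\\
\overline F(t-\ell s)\le e^{1/4}e^{C_0\ell}\,\overline F(t)\qquad(t\in J,\ \ell\ge0).\label{eq:growth}
\end{gather}
Let $a_0=2C_0$ and $\varsigma(y)=1/(1+e^{-y})$. For $t\in J$ and $a\in\{a_0,2a_0\}$, define
\[
H(y)=H_{t,a}(y)\eqdef e^{-4L}+\varsigma\big(a(y-t)/s\big).
\]
Then $e^{-4L}\le H\le2$, $\ s^2|H''|+s^3|H'''|\lesssim H$, and $H(y+y')\le e^{a|y'|/s}H(y)$. Moreover,
\begin{equation}\label{eq:shift}
H(\nrm{x+z}^2)\asymp H(\nrm x^2)\qquad\text{whenever }\nrm z\le b .
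\end{equation}
Indeed, if both arguments exceed $t$, both values lie in $[1/2,2]$. Otherwise the arguments differ by $O(b\rho)=O(s)$.

For a logistic variable $\xi$, we have $\E H(Q)=e^{-4L}+\E\overline F(t+s\xi/a)$. Since $e^{-4L}\le\delta^2\le\overline F(t)$, \eqref{eq:growth} gives
\begin{equation}\label{eq:HG}
\E H(Q)\asymp\overline F(t).
\end{equation}

\paragraph{Step 2: interpolation.}
Let $G_1,\dots,G_n$ be independent Gaussian vectors with covariance $\Sigma/n$, independent of the $Z_i$. For $\tau\in[0,1]$, set
\[
Y_i=\sqrt\tau Z_i+\sqrt{1-\tau}\,G_i,\qquad W_\tau=\sum_iY_i,\qquad W=W_\tau-\sqrt\tau Z_1 .
\]
Let $Z$ be a copy of $Z_1$ and let $\nu_1,\nu_2$ be uniform on $[0,1]$, all independent of each other and of the rest. Put $y=\sqrt\tau(\nu_1Z-Z_1)$ and $z=\sqrt\tau Z_1+\nu_2y$. Then $\nrm z\le b$, and $(Z,y,z)$ is independent of $W$.

Let $h$ be smooth with bounded derivatives, and $h_*=h(\nrm\cdot^2)$. Use $\E Z=0$ for the bounded part and integration by parts for the Gaussian part. For $0<\tau<1$,
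\begin{align}
\frac d{d\tau}\E h_*(W_\tau)&=\frac n2\,\E\big[\partial_Z^2h_*(W+\sqrt\tau\nu_1Z)-\partial_Z^2h_*(W+\sqrt\tau Z_1)\big]
=\frac n2\,\E\,\partial_y\partial_Z^2h_*(W+z)\notag\\
&=\frac n2\sum_{j=2}^3\E\big[h^{(j)}(\nrm{W+z}^2)\,P_j(W+z)\big],\label{eq:interp}
\end{align}
where
\[
P_3(x)=8\ip xy\ip xZ^2,\qquad P_2(x)=4\ip xy\nrm Z^2+8\ip xZ\ip yZ .
\]

Let $V$ be $0$ or $Y_2+\dots+Y_{m+1}$ with $m<n$, and let $\wt W=W-V$. Write $\E_V$ and $\nrm\cdot_{p,V}$ for expectations and norms over $V$ alone. Define
\[
N(x)\eqdef n\sum_{j=2}^3s^{-j}\,\E\,\nrm{P_j(x+z+V)}_{4,V}.
\]
We claim that
\begin{equation}\label{eq:N}
\nrm{N(\wt W)}_{2L}\lesssim\gamma L .
\end{equation}
By \eqref{eq:M1}, $\nrm{\ip{x+z+V}\zeta}_{12,V}\lesssim[\zeta]$, where $[\zeta]\eqdef|\ip x\zeta|+\Gamma(\zeta)^{1/2}+b\nrm\zeta$. This seminorm satisfies
\[
[y]\le[Z]+[Z_1]\lesssim b(\nrm x+\rho),\qquad n\E[Z]^2\lesssim\Gamma_+(x)\eqdef\Gamma(x)+\Lambda^2+b^2T .
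\]
Thus the term $j=3$ of $N(x)$ is $O(s^{-3}b(\nrm x+\rho)\Gamma_+(x))$. The term $j=2$ is at most a constant times
\[
s^{-2}b\,n\E\big(([Z]+[Z_1])\nrm Z\big)\lesssim s^{-2}b\sqrt{T\,\Gamma_+(x)}.
\]
By \eqref{eq:M3}, $\nrm{\wt W}_{4L}\lesssim\rho$ and $\nrm{\Gamma_+(\wt W)}_{4L}\lesssim Ls^2$. The Cauchy--Schwarz inequality now gives \eqref{eq:N}.

Let $p_*$ be the exponent conjugate to $2L$. For a bounded $\xi\ge0$,
\begin{equation}\label{eq:holder}
\nrm\xi_{p_*}\le(\sup\xi)^{1/(2L)}(\E\xi)^{1-1/(2L)}.
\end{equation}
Since $e^{-4L}\le H\le2$, this gives $\nrm{H(\nrm W^2)}_{p_*}\lesssim\E H(\nrm W^2)$. Combine \eqref{eq:interp}, \eqref{eq:shift}, \eqref{eq:N} with $V=0$, and H\"older's inequality. We obtain
\begin{equation}\label{eq:smooth}
s^2|h''|+s^3|h'''|\lesssim H\quad\Longrightarrow\quad\Big|\frac d{d\tau}\E h(\nrm{W_\tau}^2)\Big|\lesssim\gamma L\;\E H(\nrm{W_\tau}^2).
\end{equation}
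Taking $h=H$, integrating in $\tau$ and using \eqref{eq:HG}, we get for all $\tau\in[0,1]$
\begin{equation}\label{eq:apriori}
ce^{-C\gamma L}\,\overline F(t)\le\E H_{t,a}(\nrm{W_\tau}^2)\le Ce^{C\gamma L}\,\overline F(t).
\end{equation}

\paragraph{Step 3: decay of localized characteristic functions.}
A \emph{cutoff} is a smooth function $\chi:\R\to\mathbb C$ that vanishes outside $J_0$ and satisfies $|\chi^{(j)}|\le s^{-j}$ for $0\le j\le20$.

\begin{lemma}\label{lem:osc}
There is an absolute $c_2\in(0,1]$ with the following property. Assume $\gamma L\le1$. Let $\tau\in[0,1]$, $|\omega|\le c_2/\eps$ and $M=s|\omega|$. One can choose $V$ as in Step 2 and a function $w\ge0$ such that
\[
\nrm{w(\wt W)}_{p_*}\lesssim\delta(1+M)^{-7}
\]
and, for all vectors $x,z$ with $\nrm z\le b$, all cutoffs $\chi$ and all polynomials $P$ of degree at most $3$,
\begin{equation}\label{eq:osc}
\Big|\E_V\Big[P(V)\,\chi(\nrm{x+z+V}^2)\,e^{i\omega\nrm{x+z+V}^2}\Big]\Big|\le w(x)\,\nrm{P(V)}_4 .
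\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:holder}, it suffices to find $w\lesssim1$ satisfying \eqref{eq:osc} and $\E w(\wt W)\lesssim\delta(1+M)^{-10}$. Let $H=H_{r,a_0}$. Then $\one_{J_0}\lesssim H$, and $\E H(\nrm W^2)\lesssim\delta$ by \eqref{eq:shift} and \eqref{eq:apriori}.

Let $M_0$ be a large absolute constant. If $M\le M_0$, take $V=0$ and $w(x)=CH(\nrm x^2)$. From now on $M>M_0$. The constants below do not depend on $M_0$, which is chosen last. Note that $\eps\le s/M$.

\emph{The block.} By \eqref{eq:elem} and $\lambda\le nb^2$, we have $Ls^2\le2n\eps^2$, so $n\ge LM^2/2$. Take $m=\lceil n/(LM^{3/2})\rceil<n$. Then $V$ has covariance $\theta\Sigma$ with
\[
\theta=m/n\asymp L^{-1}M^{-3/2},
\]
and $\wt W$ has covariance $(1-\theta-\tau/n)\Sigma$.

Put $K=M^{1/16}$ and $Q_0(x)=\nrm x^2+\theta T$. Call $x$ \emph{good} if
\[
\nrm x\le CK\rho,\qquad\Gamma(x)\le CK^2Ls^2,\qquad\text{and}\qquad Q_0(x)\in J_0\ \Rightarrow\ \Gamma(x)\ge cLs^2/K^2 .
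\]
For suitable constants, each condition fails for $\wt W$ with probability at most $e^{-KL}$. For the first two, this follows from \eqref{eq:M3}. For the third, use Lemma~\ref{lem:nondeg} with $p=KL$ and $\kappa=s/K^2$. Its error term is $O(Ls/K+K^2L\eps)=O(Ls/K)$, whereas $Q_0\in J_0$ implies $Q_0-r(1/4)\gtrsim Ls$ by \eqref{eq:J}. Hence
\[
\Pr(\wt W\text{ is not good})\le3e^{-KL}\lesssim\delta M^{-10}.
\]
We set $w(x)=1$ when $x$ is not good, which makes \eqref{eq:osc} trivial there.

\emph{The nonlinear terms are small.} Fix a good $x$ and write $Q_0=Q_0(x)$. Define
\begin{gather*}
\xi_2=\nrm V^2-\theta T,\qquad\xi_1=\nrm{x+z+V}^2-Q_0=2\ip{x+z}V+\xi_2+2\ip xz+\nrm z^2,\\
\Xi=|\xi_1|/s+|\omega\xi_2|.
\end{gather*}
Since $\lambda b^2\le\eps^2$, we have $\Gamma(x+z)\lesssim K^2Ls^2$. For $2\le p\le40L$, Lemma~\ref{lem:mom} and \eqref{eq:elem} give
\begin{align*}
\nrm{\ip{x+z}V}_p&\lesssim\sqrt{p\theta K^2Ls^2}+pK\eps\lesssim psM^{-1/2},\\
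\nrm{\xi_2}_p&\lesssim\theta\Lambda\sqrt p+\theta\lambda p+p\eps\sqrt\theta+p\,b^2L\lesssim psM^{-3/2}.
\end{align*}
Also $|2\ip xz+\nrm z^2|\lesssim K\eps$. Therefore
\begin{equation}\label{eq:Xi}
\nrm\Xi_p\lesssim pM^{-1/2}\qquad(2\le p\le40L).
\end{equation}

\emph{Taylor expansion.} Let $\zeta=2\omega(x+z)$. Up to a constant of modulus one, the integrand in \eqref{eq:osc} equals
\[
P(V)\,\Psi\,e^{i\ip\zeta V},\qquad\text{where }\Psi=\chi(Q_0+\xi_1)e^{i\omega\xi_2}.
\]
Let $\Pi$ be the Taylor polynomial of $\Psi$ of degree $19$ in $(\xi_1,\xi_2)$ at the origin. It vanishes if $Q_0\notin J_0$, and $\nrm\Pi_4\lesssim1$ by \eqref{eq:Xi}. Furthermore,
\[
|\Psi-\Pi|\lesssim\Xi^{20}\big(\one_{J_0}(Q_0)+\one_{J_0}(Q_0+\xi_1)\big)\lesssim\Xi^{20}\,H(Q_0)\min\{e^{a_0\Xi},2e^{4L}\}.
\]
For $2\le\ell\le5L$, Markov's inequality with \eqref{eq:Xi} at $p=\ell$ gives $\Pr(a_0\Xi>\ell)\le(CM^{-1/2})^\ell\le e^{-5\ell}$. So the minimum above has $L^4$ norm $O(1)$. Using \eqref{eq:Xi} at $p=80$, we get
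\begin{equation}\label{eq:rem}
\nrm{\Psi-\Pi}_2\lesssim M^{-10}H(Q_0).
\end{equation}

\emph{The polynomial part.} Suppose $Q_0\in J_0$. Then $\nrm{x+z}\lesssim\rho$, so $2b\nrm\zeta\le1$ if $c_2$ is small enough. Let $\sigma^2=\Gamma(\zeta)/n\le1$ and $\varphi=\E e^{i\ip\zeta{Y_1}}$. Since $\cos t\le1-t^2/3$ for $|t|\le1$,
\[
|\varphi|^2=e^{-(1-\tau)\sigma^2}\,\E\cos\big(\sqrt\tau\ip\zeta{Z-Z_1}\big)\le e^{-2\sigma^2/3}\le1-\sigma^2/3 .
\]
Because $x$ is good, $\Gamma(x+z)\ge\Gamma(x)/2-\lambda b^2\gtrsim Ls^2/K^2$. Hence
\[
m\sigma^2=4\theta\omega^2\Gamma(x+z)\gtrsim M^{3/8}.
\]
The product $P\Pi$ is a polynomial in $V$ of degree at most $41$. It is thus a sum of functions that each depend on at most $41$ of the $Y_i$. Expand
\[
e^{i\ip\zeta V}=\prod_{j=2}^{m+1}\big(\varphi+(e^{i\ip\zeta{Y_j}}-\varphi)\big).
\]
The resulting terms are orthogonal, and those with more than $41$ centered factors integrate to zero against $P\Pi$. The remaining terms have total squared $L^2$ norm
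\[
\Pr\big(\mathrm{Bin}(m,1-|\varphi|^2)\le41\big)\le2^{41}e^{-m(1-|\varphi|^2)/2}\le2^{41}e^{-cM^{3/8}}.
\]
By the Cauchy--Schwarz inequality,
\[
\big|\E_V\big[P\,\Pi\,e^{i\ip\zeta V}\big]\big|\lesssim M^{-10}\,\one_{J_0}(Q_0)\,\nrm{P(V)}_4 .
\]
Together with \eqref{eq:rem}, this proves \eqref{eq:osc} for good $x$ with $w(x)=CM^{-10}H(Q_0(x))$.

Finally, \eqref{eq:Xi} with $z=0$ shows that $|\xi_1|\le s$ with probability at least $1/2$. So $H(Q_0(x))\lesssim\E_VH(\nrm{x+V}^2)$ for good $x$. Consequently,
\[
\E w(\wt W)\lesssim\delta M^{-10}+M^{-10}\,\E H(\nrm W^2)\lesssim\delta M^{-10}.\qedhere
\]
\end{proof}

\paragraph{Step 4: the case $\gamma L\le c_3$.}
Here $c_3\le1$ is a small absolute constant. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[r-c_1s/2,r+c_1s/2]$, vanishes outside $J_0$, and has $|\chi^{(j)}|\lesssim s^{-j}$ for $j\le23$.

Let $h(y)=\chi(y)e^{i\omega y}$ with $|\omega|\le\Omega\eqdef c_2/\eps$. For $j=2,3$, the derivative $h^{(j)}(y)$ equals $Cs^{-j}(1+M)^3e^{i\omega y}$ times a cutoff. Apply \eqref{eq:osc} inside \eqref{eq:interp}, conditionally on everything but $V$. By \eqref{eq:N} and H\"older's inequality,
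\begin{equation}\label{eq:cf}
\big|\E h(\nrm S^2)-\E h(Q)\big|\lesssim(1+M)^3\sup_\tau\E\big[w(\wt W)N(\wt W)\big]\lesssim\delta\gamma L\,(1+s|\omega|)^{-4}.
\end{equation}

Let $|t-r|\le c_1s/4$. Then
\[
\one_{(t,\infty)}=\chi\one_I+\chi_1,\qquad I=(t,r+c_1s],\qquad\chi_1=(1-\chi)\one_{(r,\infty)}.
\]
The function $\chi_1$ is smooth and satisfies the premise of \eqref{eq:smooth} with $H=H_{r,a_0}$. By \eqref{eq:apriori}, $|\E\chi_1(\nrm S^2)-\E\chi_1(Q)|\lesssim\delta\gamma L$.

Let $\psi_-\le\one_I\le\psi_+$ be given by (T6). Their Fourier transforms are supported in $[-\Omega,\Omega]$ and bounded by $|I|+2\pi/\Omega\lesssim s$. Fourier inversion and \eqref{eq:cf} give
\[
\big|\E(\chi\psi_\pm)(\nrm S^2)-\E(\chi\psi_\pm)(Q)\big|\lesssim\delta\gamma L .
\]
By \eqref{eq:J}, $\E(\chi(\psi_+-\psi_-))(Q)\lesssim\delta/(s\Omega)\lesssim\delta\gamma$. Since $\chi\psi_-\le\chi\one_I\le\chi\psi_+$, we conclude that
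\[
\big|\Pr(\nrm S^2>t)-\overline F(t)\big|\lesssim\delta\gamma L .
\]
Take $t=r\pm C'L\eps=r\pm C'\gamma Ls$ with $C'$ large. This is allowed if $c_3$ is small enough. As $f\gtrsim\delta/s$ on $J_0$,
\[
\Pr(\nrm S^2>r+C'L\eps)<\delta<\Pr(\nrm S^2>r-C'L\eps),
\]
which proves \eqref{eq:goal} in this case.

\paragraph{Step 5: the case $\gamma L>c_3$ and $\gamma\le c_4$.}
Here $c_4\le1$ is a small absolute constant, chosen after $c_3$. As $\gamma L>c_3$, \eqref{eq:apriori} can be written
\[
e^{-\beta}\,\overline F(t)\le\E H_{t,a}(\nrm S^2)\le e^{\beta}\,\overline F(t),\qquad\beta=C\gamma L .
\]
Let $\ell=\beta+2$. Then $\ell\lesssim\gamma L$, and $\ell\le u/2$ if $c_4$ is small enough. For $t=r(u+\ell)\in J$,
\[
\Pr(\nrm S^2>t)\le2e^{\beta}e^{-\ell}\delta<\delta .
\]
Next let $t=r(u-\ell)\in J$ and $\ell'=(2\beta+2)/a_0$. Since $\varsigma(2y)\le2e^{y}\varsigma(y)$ for $y\le0$,
\[
H_{t,2a_0}\le e^{-4L}+\one_{(t-\ell's,\infty)}+2e^{-a_0\ell'}H_{t,a_0}.
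\]
Taking expectations at $\nrm S^2$ gives
\[
\Pr(\nrm S^2>t-\ell's)\ge e^2\delta-e^{-4L}-2\delta>\delta .
\]
Both thresholds lie within $O((\ell+\ell')s)=O(L\eps)$ of $r$, so \eqref{eq:goal} holds.

\paragraph{Step 6: the case $\gamma>c_4$.}
Now $s\lesssim\eps$. By \eqref{eq:M2} with $p=L$, we have $|\nrm S^2-T|\lesssim Ls+L\eps\lesssim L\eps$ except with probability $\delta/4$. Hence $|q_\delta(\nrm S^2)-T|\lesssim L\eps$. Also $|r-T|\lesssim Ls\lesssim L\eps$ by Lemma~\ref{lem:gauss}. This proves \eqref{eq:goal} in the last case.\qed

\subsection{Proof of Lemma~\ref{lem:stab}}
The map $r_\delta$ is continuous in trace norm. Indeed, the law of $\nrm{G_\Sigma}^2$ depends continuously on $\Sigma$, and it is either a point mass or has support $[0,\infty)$. By projecting and adding a small multiple of the identity, we may assume that the dimension is finite and that $A_t=A+tB$ is positive definite for $t\in[0,1]$.

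Let $\xi$ be standard Gaussian. Fix $t$ and use the notation of the previous proof with $\Sigma=A_t$ and $Q=\ip\xi{A_t\xi}$. Then $\ip\xi{B\xi}=P(G)$ for a quadratic polynomial $P$, where $G=A_t^{1/2}\xi$. Let $f_P$ be the density of the signed measure $\E[P(G);Q\in dy]$.

Polar coordinates show that $\Pr(\ip\xi{A_t\xi}\le y)$ is smooth in $(t,y)$ for $y>0$. Its partial derivatives are $-f_P(y)$ and $f(y)>0$. Hence
\[
\frac d{dt}\,r_\delta(A_t)=\frac{f_P(r)}{f(r)}.
\]
For every $n$, the operator $\Sigma$ is the covariance of a sum of $n$ iid vectors of norm $b=\sqrt{T/n}$. To see this, take $\pm b$ times the $j$th eigenvector with probability $\lambda_j/T$, with a symmetric sign. As $n\to\infty$, $\eps\to0$. So Lemma~\ref{lem:osc} applies at $\tau=0$, where $W$ has the law of $G$, for every $\omega\in\R$.

With $\chi$ as in Step 4, H\"older's and Jensen's inequalities give
\[
\big|\E\big[P(G)\chi(Q)e^{i\omega Q}\big]\big|\lesssim\delta(1+s|\omega|)^{-7}\nrm{P(G)}_{2L}.
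\]
By Fourier inversion, $|f_P(r)|\lesssim(\delta/s)\nrm{P(G)}_{2L}$. Since $f(r)\asymp\delta/s$, (T3) yields
\[
\Big|\frac d{dt}\,r_\delta(A_t)\Big|\lesssim\nrm{\ip\xi{B\xi}}_{2L}\lesssim|\Tr B|+\sqrt L\nrm B_\hs+L\nrm B_\op .
\]
Integrating over $t$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let $Z_i=k(X_i,\cdot)-\kme$ and $b=D$. Then $S=n(\ekme-\kme)$. Define
\[
\Delta=\sum_iZ_i\otimes Z_i-\Sigma,\qquad\widehat\Sigma=\sum_i(Z_i-S/n)\otimes(Z_i-S/n)=\Sigma+\Delta-\frac{S\otimes S}n .
\]
The operator $\widehat\Sigma$ has the same nonzero eigenvalues as $\mathbf{JKJ}$. So $\widehat r\eqdef r_\delta(\widehat\Sigma)$ equals $n^2\hQ_\delta^2$. By Lemma~\ref{lem:stab} and $\nrm S\le nb$,
\begin{equation}\label{eq:rhat}
|\widehat r-r|\lesssim|\Tr\Delta|+L\nrm\Delta_\hs+Lb\nrm S .
\end{equation}

Both $\Tr\Delta$ and $\Delta$ are sums of iid centered terms of norm at most $2b^2$, the latter in the space of Hilbert--Schmidt operators. Each has total variance at most $n\E\nrm{Z_1}^4\le b^2T$. The covariance of $\Delta$ has operator norm at most $b^2\lambda$, because for $\nrm A_\hs=1$,
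\[
n\E\ip{Z_1}{AZ_1}^2\le b^2\,n\E\nrm{AZ_1}^2\le b^2\lambda .
\]

\emph{Proof of $(i)$.} A union bound over $S$ and $\widehat r$ would cost a factor that grows with $n$. We avoid it by applying Theorem~\ref{thm:clt} to a single vector that controls both. Let
\[
U=\Big(\frac{\Tr\Delta}{\sqrt{L\eps}},\ \sqrt{\frac L\eps}\,\Delta\Big).
\]
Since $\eps\ge b^2L$, the pair $(S,U)$ is a sum of iid centered vectors of norm at most $3b$. Since $b^2(T+\lambda L)\le\eps^2$, the covariance $\Sigma_U$ of $U$ satisfies
\[
\Tr\Sigma_U\le2L\eps,\qquad\nrm{\Sigma_U}_\op\le\frac{b^2T}{L\eps}+\frac{Lb^2\lambda}\eps\le2\eps,\qquad\nrm{\Sigma_U}_\hs\le2\eps\sqrt L .
\]
Let $\wt\Sigma$ be the covariance of $(S,U)$, and let $\Pi_1,\Pi_2$ be the projections on the two components. Then
\[
\wt\Sigma=\wt\Sigma^{1/2}\Pi_1\wt\Sigma^{1/2}+\wt\Sigma^{1/2}\Pi_2\wt\Sigma^{1/2}.
\]
The two terms have the same nonzero eigenvalues as $\Sigma$ and $\Sigma_U$, respectively. Lemma~\ref{lem:stab} thus gives $r_\delta(\wt\Sigma)\le r+CL\eps$. Recall that $r\lesssim\rho^2$ and $L\eps=bL\rho\le\rho^2$. By Theorem~\ref{thm:clt}, with probability at least $1-\delta$,
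\begin{equation}\label{eq:event}
\nrm S^2+\nrm U^2\le\big(\sqrt{r+CL\eps}+CbL\big)^2\le r+C'L\eps .
\end{equation}

We work on this event, where $\nrm S,\nrm U\lesssim\rho$. Then \eqref{eq:rhat} gives
\begin{equation}\label{eq:rlow}
r\le\widehat r+C\sqrt{L\eps}\,\nrm U+CL\eps .
\end{equation}
We use this twice. First, it implies $r\le\widehat r+\nrm U^2+CL\eps$. Inserting this in \eqref{eq:event} cancels $\nrm U^2$ and leaves
\[
\nrm S^2\le\widehat r+CbL\rho .
\]
Second, \eqref{eq:rlow} and \eqref{eq:rho} give $\rho^2\lesssim\widehat r+b^2L^2+(bL)^{1/2}\rho^{3/2}$, so $\rho\lesssim\sqrt{\widehat r}+bL$ by Young's inequality. Together, these bounds yield $\nrm S\le\sqrt{\widehat r}+CbL$. Dividing by $n$ proves $(i)$.

\emph{Proof of $(ii)$.} Let $p=2+\log(1/\eta)$ and $\beta=b(L+p)$. By \eqref{eq:rhat}, \eqref{eq:M1} and \eqref{eq:rho},
\[
\nrm{\widehat r-r}_p\lesssim b\sqrt{Tp}+Lb\big(\sqrt T+\sqrt{\lambda p}+bp\big)\lesssim\beta(\sqrt r+\beta).
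\]
By Markov's inequality and \eqref{eq:sqrt}, $|\sqrt{\widehat r}-\sqrt r|\lesssim\beta$ with probability at least $1-\eta$. Theorem~\ref{thm:clt} gives $|\sqrt r-n\calQ_\delta(\bbP)|\lesssim bL$, and $(ii)$ follows.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Since $\nrm{\ekme-\kme}\le D$, the radius $\min\{D,\hB_\delta\}$ is valid. Integrating Theorem~\ref{thm:main}$(ii)$ over $\eta$ gives the upper bound.

For the lower bound, let $\mathcal R$ be valid. Take $x,x'\in\calX$ and $0<\pi<1-\delta^{1/n}$, and let $\bbP$ put mass $1-\pi$ on $x$ and $\pi$ on $x'$. The sample $(x,\dots,x)$ has probability greater than $\delta$, and its error is $\pi\nrm{k(x,\cdot)-k(x',\cdot)}$. So $\mathcal R(x,\dots,x)$ is at least this error.

When $\bbP$ is the point mass at $x$, the same sample occurs surely and the oracle radius is zero. Taking suprema over $x,x',\pi$, the worst-case excess is at least
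\[
D(1-e^{-u/n})\ge\frac D2\min\{1,u/n\}.\eqno\qedsymbol
\]

\appendix

\section{Additional Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:mom}}
Write $W=S+G$, where $S$ is the iid sum and $G$ is Gaussian. Both covariances are at most $\Sigma$. Inequality \eqref{eq:M1} follows by integrating (T1) for $S$ and for $G$, using $\E\nrm S,\E\nrm G\le\sqrt T$.

Let $S_i$ be the partial sums of $S$. Then $\nrm S^2-\E\nrm S^2$ is the sum of the martingale differences
\[
d_i=2\ip{S_{i-1}}{Z_i}+\nrm{Z_i}^2-\E\nrm{Z_i}^2 .
\]
Since the $Z_i$ are identically distributed,
\[
\sum_i\E_{i-1}d_i^2\le8\max_i\nrm{\Sigma^{1/2}S_i}^2+2b^2T,\qquad\max_i|d_i|\le2b\max_i\nrm{S_i}+b^2 .
\]
By \eqref{eq:M1}, $\nrm{\Sigma^{1/2}S}_p\lesssim\Lambda+\lambda\sqrt p+b\sqrt\lambda\,p$. Now (T2), Doob's inequality and $b\sqrt\lambda\,p^{3/2}\le\lambda p+b^2p^2$ bound $\nrm{\sum_id_i}_p$ by the right side of \eqref{eq:M2}. The same bound holds for $\nrm G^2-\E\nrm G^2$ by (T3). It holds for the cross term because $\nrm{\ip SG}_p\lesssim\sqrt p\,\nrm{\Sigma^{1/2}S}_p$.\qed

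\subsection{Proof of Proposition~\ref{prop:explicit}}
We use Lindeberg's method and the notation of the proof of Theorem~\ref{thm:main}. Let $\beta=4Dn^{1/3}/\eta$. Let $\phi$ be the $C^2$ function that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $\phi'''=32,-32,32$ on $(0,\frac14)$, $(\frac14,\frac34)$, $(\frac34,1)$. It is nondecreasing and $|\phi''|\le8$.

For $t\ge0$, put $h_t(x)=\phi((\nrm x-t)/\beta)$. The first two derivatives of the radial profile vanish at the origin. The chain rule then shows that third derivatives of $h_t$ in unit directions are bounded by $32(1+3+\frac32)/\beta^3=176/\beta^3$. It also shows that, for self-adjoint trace class $B$,
\[
|\Tr(B\,\nabla^2h_t)|\le8\beta^{-2}\big(|\Tr B|+2\nrm B_\op\big).
\]
Since $v\le D^2/2$, we have $\E\nrm{Z_1}^3+\E\nrm{G_1}^3\le Dv+\sqrt3\,v^{3/2}\le1.2D^3$. Replacing the summands one at a time gives
\[
|\E h_t(S)-\E h_t(G_\Sigma)|\le\frac{176\cdot1.2\,nD^3}{6\beta^3}\le\eta .
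\]
Let $\E^*$ denote expectation with the data fixed. Gaussian interpolation gives
\[
|\E^*h_t(G_{\widehat\Sigma})-\E h_t(G_\Sigma)|\le\mathcal E\eqdef4\beta^{-2}\big(|\Tr(\widehat\Sigma-\Sigma)|+2\nrm{\widehat\Sigma-\Sigma}_\hs\big).
\]
Moreover $\E\mathcal E\le12\beta^{-2}D^2(\sqrt{n/2}+1/2)\le\eta^2$, so $\Pr(\mathcal E\ge\eta)\le\eta$.

Let $t\ge0$ be the smallest number with $\E h_t(G_\Sigma)\le\delta-2\eta$. Then $\Pr(\nrm S\ge t+\beta)\le\delta-\eta$. If $t>0$, then $\E h_t(G_\Sigma)=\delta-2\eta$. On the event $\mathcal E<\eta$, it follows that $\nrm{G_{\widehat\Sigma}}>t$ with conditional probability greater than $\delta-3\eta$, so $t\le n\hQ_{\delta-3\eta}$. This inequality is trivial if $t=0$. A union bound concludes the proof.\qed

\section{Tools from the Literature}\label{app:tools}

\begin{enumerate}[(T1)]
\item \citep{B02}. Let $S$ be a sum of iid centered vectors of norm at most $b$ in a Hilbert space, and let $\lambda$ be the operator norm of its covariance. For $p>0$,
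\[
\Pr\Big(\nrm S>\E\nrm S+\sqrt{2p(\lambda+2b\,\E\nrm S)}+bp/3\Big)\le e^{-p}.
\]
By Gaussian concentration, a centered Gaussian vector satisfies this with $b=0$.

\item \citep[Theorem~4.1]{P94}. For real martingale differences $d_i$ and $p\ge2$,
\[
\Big\lVert\sum_id_i\Big\rVert_p\lesssim\sqrt p\,\Big\lVert\Big(\sum_i\E_{i-1}d_i^2\Big)^{1/2}\Big\rVert_p+p\,\big\lVert\max_i|d_i|\big\rVert_p .
\]

\item \citep{HW71,LM00}. For standard Gaussian $\xi$, self-adjoint trace class $B$ and $p\ge2$,
\[
\nrm{\ip\xi{B\xi}-\Tr B}_p\lesssim\sqrt p\,\nrm B_\hs+p\,\nrm B_\op .
\]

\item \citep{E83}. For a nonzero centered Gaussian vector $G$ in $\R^d$, the function $t\mapsto\Phi^{-1}(\Pr(\nrm G\le t))$ is concave on $(0,\infty)$.

\item \citep[Theorem~8]{CW01}. For a nonzero polynomial $P$ of degree at most two in a standard Gaussian vector $\xi$, and $\eta>0$,
\[
\Pr\big(|P(\xi)|\le\eta\nrm{P(\xi)}_2\big)\lesssim\sqrt\eta .
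\]

\item (Beurling and Selberg; see \citealp{V85}.) For a bounded interval $I$ and $\Omega>0$, there are continuous integrable functions $\psi_-\le\one_I\le\psi_+$ with $\int|\psi_\pm-\one_I|=2\pi/\Omega$, whose transforms $\int\psi_\pm(y)e^{-i\omega y}dy$ vanish for $|\omega|>\Omega$.
\end{enumerate}

\end{document}
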